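\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Dinf{\Delta_{\infty}}
\def\DN{\Delta^N_{\infty}}
\def\Dh{\Delta^h_{\infty}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stadium-like domains without convexity]{Stadium-like domains without convexity: Serrin's problem and the sharp regularity threshold for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded domains of $\R^n$, convex or not, in which Serrin's overdetermined problem for the infinity Laplacian, or for its normalized version, is solvable. A solution of class $C^1(\overline\Omega)$ exists exactly when $\Omega$ is a stadium-like domain of class $C^1$. If no boundary regularity is imposed, a solution exists exactly when every boundary point is touched by a largest inscribed ball. We also show that stadium-like domains are the only ones in which the solution to the Dirichlet problem is $C^{1,\alpha}$ off its maximum set for some $\alpha>1/3$, and that $1/3$ is sharp. For the normalized operator this is proved in planar domains and in convex domains, while $C^{1,1}$ regularity is shown to characterize stadium-like domains without any restriction.
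\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain. We study the overdetermined problem
\begin{equation}\label{f:s}
\begin{cases}
-\Dh u=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
|\nabla u|=c&\text{on }\partial\Omega,
\end{cases}
\qquad h\in\{1,3\},
\end{equation}
where $\Delta^3_\infty=\Dinf$ is the infinity Laplacian and $\Delta^1_\infty=\DN$ is the normalized one. Our purpose is to describe every domain in which it can be solved.

For the Laplacian, Serrin \cite{Se} showed that only balls are admissible. Problem \eqref{f:s} was introduced by Buttazzo and Kawohl \cite{BK}, who considered solutions depending only on the distance from $\partial\Omega$. They found that such solutions exist when the cut locus and the high ridge of $\Omega$ coincide; we call these domains \emph{stadium-like}. Crasta and Fragal\`a removed the regularity assumptions from this analysis in \cite{CFc} and described the planar stadium-like domains in \cite{CFb}. A non-constant Neumann datum is treated in \cite{CGM}.

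General solutions of \eqref{f:s} were first studied in \cite{CFd}, in convex domains with some further geometric properties. It is conjectured there that convexity is not needed. The strongest results we know of are those of Crasta and Fragal\`a in \cite{CF}. For \emph{convex} $\Omega$ they prove that \eqref{f:s} has a solution in $C^1(\overline\Omega)$ if and only if $\Omega$ is stadium-like. For $h=1$ they prove that this is also equivalent to the interior $C^{1,1}$ regularity of the solution to the Dirichlet problem. They ask whether these results extend to non-convex domains. Convexity enters their proofs through the power-concavity of the solution, which provides its $C^1$ regularity and a well-defined gradient flow, and excludes critical points below the maximum level.

We answer this question and sharpen both characterizations.

\begin{itemize}
\item[--] Theorem \ref{t:s} solves problem \eqref{f:s} in the class $C^1(\overline\Omega)$ for an arbitrary bounded domain and for both operators. The proof is elementary and needs no interior regularity theory.
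\smallskip
\item[--] Theorem \ref{t:weak} drops the $C^1(\overline\Omega)$ hypothesis as well. In convex domains and in $C^1$ domains the answer does not change. In general new domains appear, such as the union of two overlapping equal balls, and we characterize all of them.
\smallskip
\item[--] Theorem \ref{t:reg} extends the $C^{1,1}$ characterization to all domains. It also replaces $C^{1,1}$ by $C^{1,\alpha}$ off the maximum set, for any $\alpha>1/3$. This is done in every domain if $h=3$, and in planar or convex domains if $h=1$.
\smallskip
\item[--] Theorem \ref{t:sharp} shows that $\alpha=1/3$ is not enough, for either operator and in any dimension, even among convex domains.
\end{itemize}

The exponent $1/3$ is that of Aronsson's infinity harmonic function $|x_1|^{4/3}-|x_2|^{4/3}$ \cite{Ar84}, and it appears in \cite{CFd} as the expected optimal regularity for $h=3$. Infinity harmonic functions have recently been shown to be $C^{1,1/3}$ in the plane \cite{Xu} and $C^{1,\alpha}$, for some $\alpha>0$, in higher dimensions \cite{OAI}. We do not use these results. Ours go in the opposite direction: regularity above $1/3$ forces a conservation law along streamlines (Proposition \ref{p:cons}), much as in Onsager's theory of ideal fluids.

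One case is left open. For $h=1$, $n\geq3$ and non-convex $\Omega$, we do not know whether $C^{1,1}$ can be lowered to $C^{1,\alpha}$ with $1/3<\alpha<1$.

Section \ref{secprel} fixes the notation and lists the facts we use. Section \ref{secmain} contains the main statements and derives Theorems \ref{t:s} and \ref{t:weak} from three auxiliary results, which are proved in Section \ref{secapp}. Theorems \ref{t:reg} and \ref{t:sharp} are proved in Sections \ref{secreg} and \ref{secsharp}.

\section{Preliminaries}\label{secprel}

For a $C^2$ function $\varphi$ we set $\Dinf\varphi=D^2\varphi\,\nabla\varphi\cdot\nabla\varphi$ and, where $\nabla\varphi\neq0$, $\DN\varphi=|\nabla\varphi|^{-2}\Dinf\varphi$. Equations are understood in the viscosity sense. When $h=1$ and a test function has zero gradient at the contact point, $\DN\varphi$ stands for the largest eigenvalue of $D^2\varphi$ if $\varphi$ touches from above, and for the smallest one if it touches from below.

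Let $D$ be a bounded open set. The Dirichlet problem for $-\Dh v=1$ in $D$ with continuous boundary data has a unique solution in $C(\overline D)$. Moreover the \emph{comparison principle} holds: a subsolution and a supersolution in $C(\overline D)$ which are ordered on $\partial D$ are ordered in $D$. See \cite{LW} for $h=3$ and \cite{PSSW, LW2, AS} for $h=1$. From now on $u$ denotes the solution to
\begin{equation}\label{f:d}
-\Dh u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
If $h=1$ and $\Omega$ is convex, then $\sqrt u$ is concave \cite[Theorem 6]{CFe}.

Let $d$ be the distance from $\partial\Omega$ and let $\rho=\max_{\overline\Omega}d$. The \emph{high ridge} is the set $M=\{x\in\Omega: d(x)=\rho\}$, and $d_M$ is the distance from $M$. The \emph{cut locus} $\overline\Sigma$ is the closure of the set $\Sigma$ of points of $\Omega$ where $d$ is not differentiable. Always $M\subset\Sigma$, and $d_M\geq\rho$ on $\partial\Omega$. An \emph{inball} is a ball $B_\rho(z)$ with $z\in M$. A unit vector $\nu$ is an \emph{inner normal} at $y\in\partial\Omega$ if $B_r(y+r\nu)\subset\Omega$ for some $r>0$.

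We use some standard facts from \cite{CS}. The distance from a closed set is locally semiconcave outside the set, and it is differentiable exactly where the nearest point is unique. A differentiable semiconcave function is $C^1$. A function which is locally semiconcave and semiconvex is $C^{1,1}_\loc$.

A \emph{streamline} of $v\in C^1(U)$ is a $C^1$ curve in $\{\nabla v\neq0\}$ with $\Gamma'=\nabla v(\Gamma)/|\nabla v(\Gamma)|$. Streamlines exist by Peano's theorem but need not be unique. A maximal one of finite length ends on $\partial U$ or at a critical point.

Finally we set
\[
\psi(t)=\frac{(ht)^{(h+1)/h}}{h+1},\qquad \mu=\psi(\rho),\qquad c_\Omega=\psi'(\rho)=(h\rho)^{1/h},\qquad \phi=\mu-\psi(\rho-d),
\]
and, at the points where $u$ is differentiable,
\[
P=\frac{|\nabla u|^{h+1}}{h+1}+u .
\]
These are the web function and the $P$-function of \cite{CF}. Note that $(\psi')^{h+1}=(h+1)\psi$ and $(\psi')^{h-1}\psi''=1$. Hence $-\psi(|x-z|)$ is a viscosity solution of $-\Dh v=1$ in $\R^n$, and $-\psi(\ell-|x-z|)$ is a classical solution in $B_\ell(z)\setminus\{z\}$.

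\section{Results}\label{secmain}

{\it In what follows $n\geq2$, and $\Omega\subset\R^n$ is bounded, open and connected. Nothing else is assumed unless stated.}

\begin{definition}
The domain $\Omega$ is \emph{stadium-like} if $\overline\Sigma=M$.
\end{definition}

This is the definition of \cite{CF} without the convexity requirement. By $u\in C^1(\overline\Omega)$ we mean that $u\in C^1(\Omega)$ and that $\nabla u$ extends continuously to $\overline\Omega$.

\begin{theorem}\label{t:s}
Let $h\in\{1,3\}$. Problem \eqref{f:s} has a solution in $C^1(\overline\Omega)$, for some $c$, if and only if $\Omega$ is a stadium-like domain of class $C^1$. In that case $u=\phi$ and $c=c_\Omega$.
\end{theorem}

Without boundary regularity, the value of $|\nabla u|$ at $y\in\partial\Omega$ can be defined as either of
\[
S(y)=\limsup_{\Omega\ni x\to y}\frac{u(x)}{|x-y|},\qquad S^*(y)=\limsup_{\Omega\ni x\to y}|\nabla u(x)|,
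\]
the second limit being taken along points of differentiability.

\begin{theorem}\label{t:weak}
Let $h\in\{1,3\}$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S$ is constant on $\partial\Omega$;
\item[(ii)] $S^*$ is constant on $\partial\Omega$;
\item[(iii)] every point of $\partial\Omega$ lies on the boundary of an inball.
\end{itemize}
The constant is then $c_\Omega$. If $\Omega$ has at most one inner normal at each boundary point, in particular if it is convex or of class $C^1$, these conditions hold if and only if $\Omega$ is stadium-like.
\end{theorem}

\begin{remark}
The last assertion fails in general. Let $\Omega=B_1(a)\cup B_1(-a)$ with $0<|a|<1$. Then $\rho=1$ and (iii) holds. However, the origin has several nearest boundary points, at distance $\sqrt{1-|a|^2}<1$, so it belongs to $\Sigma\setminus M$. Thus some boundary regularity of $u$ or of $\Omega$ is needed in order to obtain a stadium-like domain.
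\end{remark}

\begin{remark}
By \cite{CFb}, a planar stadium-like domain is a tubular neighborhood of a point or of a $C^{1,1}$ curve, and it is a disc if it is simply connected and of class $C^2$. So the disc is the only simply connected planar $C^2$ domain in which \eqref{f:s} is solvable, in any of the above senses.
\end{remark}

We now turn to interior regularity. We shall see that $M$ is the set where $u$ attains its maximum.

\begin{theorem}\label{t:reg}
{\rm (i)} Assume that $h=3$, or that $h=1$ and $n=2$, or that $h=1$ and $\Omega$ is convex. Then $\Omega$ is stadium-like if and only if $u\in C^{1,\alpha}_\loc(\Omega\setminus M)$ for some $\alpha>1/3$.

{\rm (ii)} Assume that $h=1$. Then $\Omega$ is stadium-like if and only if $u\in C^{1,1}_\loc(\Omega)$.
\end{theorem}

\begin{theorem}\label{t:sharp}
For every $n\geq2$ and $h\in\{1,3\}$ there is a convex domain $\Omega\subset\R^n$ which is not stadium-like and for which $u\in C^{1,1/3}(\overline\Omega)$.
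\end{theorem}

Theorems \ref{t:s} and \ref{t:weak} rest on three auxiliary results. The first is a form of comparison with cones \cite{CEG, LW}. The bounds in its part (iii) are those used in \cite{CF}.

\begin{proposition}\label{p:comp}
The function $u$ is positive in $\Omega$ and has the following properties.
\begin{itemize}
\item[(i)] If $B_r(z)\subset\Omega$, then $u\geq\min_{\partial B_r(z)}u+\psi(r)-\psi(|\cdot-z|)$ in $B_r(z)$.
\item[(ii)] If $x\in\overline\Omega$, $\ell>0$ and $u\leq u(x)+\psi(\ell)$ in $\overline\Omega\cap\overline B_\ell(x)$, then in the same set
\[
u\leq u(x)+\psi(\ell)-\psi(\ell-|\cdot-x|)\leq u(x)+\psi'(\ell)\,|\cdot-x| .
\]
\item[(iii)] $\mu-\psi(d_M)\leq u\leq\phi$ in $\Omega$. In particular $\max u=\mu$ and $\{u=\mu\}=M$.
\item[(iv)] $u$ is Lipschitz, and $P\leq\mu$ wherever $u$ is differentiable.
\end{itemize}
\end{proposition}

The second one replaces the gradient flow of \cite{CFd, CF}. It reads off from the slope of $u$ at a single boundary point whether an inball touches that point.

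\begin{proposition}\label{p:slope}
Let $y\in\partial\Omega$. If $d_M(y)=\rho$, then $S(y)=S^*(y)=c_\Omega$. If $d_M(y)>\rho$, then $S(y)<c_\Omega$ and $S^*(y)<c_\Omega$.
\end{proposition}

The third one is essentially contained in \cite{CFc, CFd, CF}. We include a short proof which is valid in every domain.

\begin{proposition}\label{p:stad}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is stadium-like;
\item[(b)] $d+d_M=\rho$ in $\Omega$;
\item[(c)] $u\in C^1(\Omega\setminus M)$ and $P=\mu$ in $\Omega\setminus M$.
\end{itemize}
If they hold, then $u=\phi=\mu-\psi(d_M)$ and $u\in C^{1,1}_\loc(\Omega\setminus M)$. If in addition $h=1$, then $u\in C^{1,1}_\loc(\Omega)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:weak}]
At least one boundary point satisfies $d_M=\rho$. By Proposition \ref{p:slope}, each of (i) and (ii) is therefore equivalent to $d_M=\rho$ on $\partial\Omega$, which is (iii), and the constant is $c_\Omega$.

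A stadium-like domain satisfies (iii), by Proposition \ref{p:stad}(b). Conversely, assume (iii) and the uniqueness of inner normals. Let $x\in\Omega$ and let $y\in\partial\Omega$ be a nearest point to $x$. Then $\nu=(x-y)/d(x)$ is the inner normal at $y$, so the inball touching $y$ is centered at $y+\rho\nu$. Thus $d_M(x)\leq\rho-d(x)$. The reverse inequality holds because $d$ is $1$-Lipschitz, and Proposition \ref{p:stad} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:s}]
Assume that $u\in C^1(\overline\Omega)$ and $|\nabla u|=c$ on $\partial\Omega$. Then $S^*\equiv c$, so $c=c_\Omega>0$ by Theorem \ref{t:weak}. Let $\nu$ be an inner normal at $y$. The restriction of $u$ to a small ball $\overline B_r(y+r\nu)$ is differentiable at $y$, with differential $\nabla u(y)$, and it has a minimum there. Hence $\nabla u(y)=c\nu$. Inner normals are therefore unique, $\Omega$ is stadium-like by Theorem \ref{t:weak}, and $u=\phi$.

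It remains to check the regularity of $\partial\Omega$. By Proposition \ref{p:stad}(b) we have $\Omega=\{d_M<\rho\}$. Each $y\in\partial\Omega$ has the unique nearest point $y+\rho\nu(y)$ in $M$, where $\nu=\nabla u/c$ is continuous. It follows that $\nabla d_M(x)\to-\nu(y)$ as $x\to y$ along points of differentiability in $\R^n$, and so
\[
d_M(x)-d_M(x')=-\nu(y)\cdot(x-x')+o(|x-x'|)\qquad\text{as }x,x'\to y .
\]
Thus $\Omega$ is locally the region above a Lipschitz graph, which has at every point a tangent plane with normal $\nu$. This graph is of class $C^1$.

Conversely, let $\Omega$ be stadium-like and of class $C^1$, so that $u=\mu-\psi(d_M)$. Every $x\in\overline\Omega$ has a unique nearest point $\pi(x)\in M$. In $\Omega\setminus M$ this follows from the differentiability of $d_M$, and on $\partial\Omega$ from the uniqueness of the inner normal. Hence $\pi$ is continuous on $\overline\Omega$. The same is then true of $\nabla u=\psi'(d_M)(\pi(x)-x)/d_M$, which vanishes on $M$ and has length $c_\Omega$ on $\partial\Omega$.
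\end{proof}

\section{Proofs of intermediate results}\label{secapp}

\subsection{Proof of Proposition \ref{p:comp}}
Since $0$ is a subsolution, $u\geq0$. The comparison principle in $B_r(z)$ gives (i), and hence $u>0$ in $\Omega$.

For (ii), we compare $u$ with the solution $u(x)+\psi(\ell)-\psi(\ell-|\cdot-x|)$ in the open set $\Omega\cap B_\ell(x)\setminus\{x\}$. The two functions are ordered at $x$. They are ordered on $\partial B_\ell(x)$ by assumption, and on $\partial\Omega$ because $u(x)\geq0$. This gives the first inequality, and the second follows from the convexity of $\psi$.

The lower bound in (iii) follows from (i) where $d_M<\rho$, and it is trivial elsewhere. Write $\max u=\psi(\ell)$, so that $\ell\geq\rho$. Applying (ii) at boundary points, we get $u\leq\psi(\ell)-\psi(\ell-d)$ in $\Omega$. At a maximum point of $u$ this forces $d\geq\ell$. Hence $\ell=\rho$, and (iii) follows.

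Finally, (ii) with $\ell=\rho$ shows that $u$ is Lipschitz. If $u$ is differentiable at $x\in\Omega\setminus M$, we apply (ii) with $\psi(\ell)=\mu-u(x)$. We obtain $|\nabla u(x)|\leq\psi'(\ell)$, that is, $P(x)\leq\mu$. On $M$ we have $\nabla u=0$. \qed

\subsection{Proof of Proposition \ref{p:slope}}
By Proposition \ref{p:comp}(ii) with $\ell=\rho$, both $S$ and $S^*$ are at most $c_\Omega$. Assume that $|y-z|=\rho$ with $z\in M$. In $B_\rho(z)\cap B_\rho(y)$ we have
\[
\mu-\psi(|x-z|)\leq u(x)\leq\mu-\psi(\rho-|x-y|),
\]
and the two bounds are smooth and agree on the open segment $(y,z)$. On this segment $u$ is therefore differentiable, with $u(x)=\mu-\psi(|x-z|)$ and $|\nabla u(x)|=\psi'(|x-z|)$. Letting $x\to y$ gives $S(y)=S^*(y)=c_\Omega$.

Assume now that $d_M(y)>\rho+\delta$ for some $\delta>0$. The compact set $\overline\Omega\cap\overline B_{\rho+\delta}(y)$ does not meet $M$, so the maximum of $u$ on it equals $\psi(\ell)$ for some $0<\ell<\rho$. With this $\ell$, Proposition \ref{p:comp}(ii) applies at every $x\in\overline\Omega\cap B_\delta(y)$. Hence $S(y)$ and $S^*(y)$ are at most $\psi'(\ell)<c_\Omega$. \qed

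\subsection{Proof of Proposition \ref{p:stad}}
Assume (a). Then $d\in C^1(\Omega\setminus M)$ and $|\nabla d|=1$ there. A maximal streamline of $d$ issuing from $x$ reaches $M$ after length $\rho-d(x)$. So $d_M\leq\rho-d$, which gives (b).

Assume (b). The two bounds in Proposition \ref{p:comp}(iii) coincide, so $u=\phi=\mu-\psi(d_M)$. In $\Omega\setminus M$ the function $d=\rho-d_M$ is locally semiconcave and semiconvex. Hence $u\in C^{1,1}_\loc(\Omega\setminus M)$ and $|\nabla u|=\psi'(d_M)$, which gives (c). If $h=1$, then $u=\mu-d_M^2/2$ is semiconvex in $\Omega$. It is also locally semiconcave, since $u=\rho d-d^2/2$ is a smooth nondecreasing function of $d\in[0,\rho]$. Thus $u\in C^{1,1}_\loc(\Omega)$.

Assume (c), and let $w=\rho-\psi^{-1}(\mu-u)$. Then $w\in C^1(\Omega\setminus M)$ with $|\nabla w|=1$, while $w=0$ on $\partial\Omega$ and $w=\rho$ on $M$. A maximal streamline of $-w$ issuing from $x$ reaches $\partial\Omega$ after length $w(x)$, so $d\leq w$. On the other hand, $u\leq\phi$ means that $w\leq d$. Therefore $d=w$ is differentiable in $\Omega\setminus M$, and (a) follows because $M$ is closed. \qed

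\section{Proof of Theorem \ref{t:reg}}\label{secreg}

By Proposition \ref{p:stad}, the solution in a stadium-like domain has the stated regularity. For the converse we have to show that $P\equiv\mu$. We first prove that $P$ is constant along streamlines. This suffices when $u$ has no critical points outside $M$. For $h=1$ and non-convex $\Omega$ such points may exist, and two further arguments are needed to handle them.

\subsection{A conservation law above the exponent $1/3$}

\begin{proposition}\label{p:cons}
Let $U\subset\R^n$ be open, let $1/3<\alpha\leq1$ and $F\in C^{0,\alpha}_\loc(U)$. Let $v\in C^{1,\alpha}_\loc(U)$ be a viscosity solution of $\Dinf v=F$ with $\nabla v\neq0$. Then, along every streamline $\Gamma$ of $v$, the function $s(r)=|\nabla v(\Gamma(r))|$ is of class $C^1$ and satisfies $s^2s'=F(\Gamma)$.
\end{proposition}

The statement is false for $\alpha=1/3$, as the coordinate axes show for Aronsson's function. The thin cylinders and the quadratic comparison on slices used below go back to Evans and Savin \cite{ES}. For infinity harmonic functions in the plane, the behavior of $|\nabla v|$ along streamlines is studied in detail in \cite{LL, Xu}.

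\begin{proof}
We may assume that $\alpha<1/2$. Let $x_0$ vary in a compact subset of $U$. All constants and smallness thresholds below are uniform in $x_0$. Choose orthonormal coordinates $(t,y)\in\R\times\R^{n-1}$, centered at $x_0$, in which $\nabla v(x_0)=(s_0,0)$ with $s_0>0$. Set
\[
\kappa=\frac{F(x_0)}{s_0^2},\qquad p(t)=\nabla_yv(t,0),\qquad\gamma_*=\frac{2\alpha}{1+\alpha}\in\Big(\frac12,1\Big).
\]
Since $\alpha>1/3$, every $\gamma\in[\alpha,\gamma_*]$ satisfies $\gamma\leq\alpha/(1-\alpha)$. It also satisfies $2\gamma-1\leq\alpha$. The first inequality shows that, for $0<\ell\leq1$ and $z\geq0$,
\begin{equation}\label{f:young}
z\leq C\ell^\gamma+C(\ell z)^\alpha\quad\Longrightarrow\quad z+(\ell z)^\alpha\leq C'\ell^\gamma .
\end{equation}
Consider the property
\[
(H_\gamma)\qquad |p(t)|\leq C|t|^\gamma\quad\text{for small }|t| .
\]
By assumption, $(H_\alpha)$ holds.

\smallskip
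\textsl{Step 1. Assume $(H_\gamma)$ with $\gamma\in[\alpha,\gamma_*]$. If $\ell=2|\tau|>0$ is small and $|y_0|^\alpha\leq\ell^\gamma$, then}
\begin{equation}\label{f:second}
|v(2\tau,y_0)-2v(\tau,y_0)+v(0,y_0)-\kappa\tau^2|\leq C\ell^{1+2\gamma}.
\end{equation}
Note that $|y_0|\leq\ell$. For $|t|\leq\ell$ and $|y-y_0|\leq\ell$ we have $|\nabla_yv(t,y)|\leq C\ell^\gamma+C|y-y_0|^\alpha$. Define
\[
V(t)=\max_{|y-y_0|\leq\ell}\Big\{v(t,y)-\frac{|y-y_0|^2}{2\ell}\Big\},\qquad|t|\leq\ell .
\]
If $y$ is a maximizer and $z=|y-y_0|/\ell$, then
\[
\tfrac12\ell z^2\leq v(t,y)-v(t,y_0)\leq C\ell z\big(\ell^\gamma+(\ell z)^\alpha\big).
\]
By \eqref{f:young}, it follows that $z\leq C\ell^\gamma<1$ and
\begin{equation}\label{f:close}
0\leq V(t)-v(t,y_0)\leq C\ell^{1+2\gamma}.
\end{equation}
Let $G\in C^2$ touch $V$ from above at $t\in(-\ell,\ell)$. Then $G(t')+|y'-y_0|^2/(2\ell)$ touches $v$ from above at $(t,y)$, and so
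\[
G'(t)^2G''(t)+z^2/\ell\geq F(t,y).
\]
Here $G'(t)=v_t(t,y)=s_0+O(\ell^\alpha)$ and $F(t,y)=F(x_0)+O(\ell^\alpha)$. Since $2\gamma-1\leq\alpha$, we get $G''(t)\geq\kappa-C\ell^{2\gamma-1}$. Thus $V(t)-\frac12(\kappa-C\ell^{2\gamma-1})t^2$ is convex on $[-\ell,\ell]$. Together with \eqref{f:close}, this gives the lower bound in \eqref{f:second}. The same argument applied to $-v$ gives the upper bound.

\smallskip
\textsl{Step 2. $(H_{\gamma_*})$ holds.}
Assume $(H_\gamma)$ with $\alpha\leq\gamma\leq1/2$, and set $\gamma'=\alpha(1+2\gamma)/(1+\alpha)$. Then
\[
\gamma+\frac{3\alpha-1}{2(1+\alpha)}\leq\gamma'\leq\gamma_* .
\]
Let $\ell=2|\tau|$ and $W=\ell^{(1+2\gamma)/(1+\alpha)}$, so that $W^\alpha=\ell^{\gamma'}\leq\ell^\gamma$. For a unit vector $\xi\in\R^{n-1}$,
\[
v(t,W\xi)-v(t,0)=W\,p(t)\cdot\xi+O(W^{1+\alpha}).
\]
Apply \eqref{f:second} with $y_0=W\xi$ and with $y_0=0$, and subtract. Since $p(0)=0$ and $\ell^{1+2\gamma}=W^{1+\alpha}$, we obtain
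\[
|p(2\tau)-2p(\tau)|\leq C|\tau|^{\gamma'} .
\]
Iterate this inequality until $2^j|t|$ reaches a fixed small size. As $\gamma'<1$, we find
\[
|p(t)|\leq2^{-j}|p(2^jt)|+C\sum_{i<j}2^{-i}(2^i|t|)^{\gamma'}\leq C|t|^{\gamma'},
\]
which is $(H_{\gamma'})$. Finitely many applications give $(H_{1/2})$, and one more gives $(H_{\gamma_*})$.

\smallskip
\textsl{Step 3. Conclusion.}
Let $\gamma=\gamma_*$ and write $1+2\gamma=2+\sigma$, with $\sigma>0$. The function $E(t)=v(t,0)-v(x_0)-s_0t-\kappa t^2/2$ is $o(t)$ at $0$, and $|E(2t)-2E(t)|\leq C|t|^{2+\sigma}$ by \eqref{f:second}. Hence
\[
|E(t)|\leq\sum_{j\geq1}2^{j-1}\big|E(2^{1-j}t)-2E(2^{-j}t)\big|\leq C|t|^{2+\sigma}.
\]
Let $\Gamma(r)=(t(r),y(r))$ be a streamline with $\Gamma(0)=x_0$, and let $z$ be the supremum of $|y'(r)|$ for $|r|\leq\ell$. Since $|y'|\leq C|\nabla_yv|\leq C\ell^\gamma+C|y|^\alpha$, we may use \eqref{f:young} again. As $t'=\sqrt{1-|y'|^2}$, we obtain for $|r|\leq\ell$
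\[
|y(r)|\leq C\ell^{1+\gamma},\qquad|t(r)-r|\leq C\ell^{1+2\gamma},\qquad|v(\Gamma(r))-v(t(r),0)|\leq C\ell^{1+2\gamma}.
\]
Taking $\ell=|r|$, we conclude that $v(\Gamma(r))=v(x_0)+s_0r+\kappa r^2/2+O(|r|^{2+\sigma})$.

This expansion holds, locally uniformly, at every point of $\Gamma$, with the continuous coefficients $s(r)$ and $\kappa(r)=F(\Gamma(r))/s(r)^2$. Write it at $r$ with increment $k$ and at $r+k$ with increment $-k$, and add. The result is
\[
\big(s(r+k)-s(r)\big)k=\tfrac12\big(\kappa(r)+\kappa(r+k)\big)k^2+O(|k|^{2+\sigma}).
\]
Therefore $s'=\kappa$.
\end{proof}

\subsection{A Sobolev estimate in the plane}
Koch, Zhang and Zhou proved Sobolev estimates for the length of the gradient in the plane, for infinity harmonic functions \cite{KZZ1} and for the non-normalized inhomogeneous equation \cite{KZZ2}. We need a version for the normalized equation which holds across critical points. Step 3 below is their determinant argument.

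\begin{proposition}\label{p:sob}
Let $U\subset\R^2$ be open and let $u\in C^1(U)$ solve $-\DN u=1$. Then $|\nabla u|\in W^{1,2}_\loc(U)$.
\end{proposition}

\begin{proof}
Fix a disc $B\Subset U$. For an integer $k\geq6$, let $v=v_k\in C^\infty(B)\cap C(\overline B)$ solve
\begin{equation}\label{f:appr}
\frac1k\Delta v+\frac{\Dinf v}{w^2}=-1\ \text{ in }B,\qquad v=u\ \text{ on }\partial B,\qquad w=w_k:=\Big(|\nabla v|^2+\frac1k\Big)^{1/2}.
\end{equation}
This is a uniformly elliptic quasilinear equation in the plane, with smooth coefficients and bounded right-hand side. It is solvable by \cite[Theorem 12.5]{GT} and satisfies the comparison principle by \cite[Theorem 10.1]{GT}.

\smallskip
\textsl{Step 1. $v_k\to u$ uniformly.}
For $y\in\partial B$ and $L$ large, independently of $k$ and $y$, the functions $u(y)\pm L|x-y|^{1/2}$ are upper and lower barriers for \eqref{f:appr}. Comparing $v$ with its translates, we get $|v(x)-v(x')|\leq L|x-x'|^{1/2}$ in $\overline B$. Let $\bar v$ be the uniform limit of a subsequence.

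By the usual stability argument, $\bar v$ satisfies both viscosity inequalities for test functions with nonzero gradient. It also satisfies the supersolution inequality for those with zero gradient, because $\Dinf\varphi/(|\nabla\varphi|^2+1/k)\geq\min\{0,\lambda_{\min}(D^2\varphi)\}$.

Suppose that the subsolution inequality fails at $x_0$ for a test function with zero gradient. Then $\bar v\leq\bar v(x_0)-a|x-x_0|^2/2$ near $x_0$, for some $a>1$. Let $1<a'<a$ and let $z\neq x_0$ be close to $x_0$. The maximum of $\bar v+a'|x-z|^2/2$ over a fixed small disc centered at $x_0$ is attained at an interior point. This point is not $z$, because $\bar v(z)<\bar v(x_0)$. The test function $-a'|x-z|^2/2$ has nonzero gradient there, which forces $a'\leq1$, a contradiction. So $\bar v$ is a solution, and $\bar v=u$ by uniqueness.

\smallskip
\textsl{Step 2. For $x_0\in B$ and $0<\delta<1$ there is $r>0$ such that}
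\begin{equation}\label{f:Lk}
\limsup_{k\to\infty}\|w_k\|_{L^k(B_r(x_0))}\leq e^{2\delta}L,\qquad\textsl{where }L:=|\nabla u(x_0)|+3\delta .
\end{equation}
Let $l$ be the affine function tangent to $u$ at $x_0$. By Step 1, we can choose $r\leq\delta$ such that $B_{2r}(x_0)\Subset B$ and $|v-l|\leq\delta^2r$ in $B_{2r}(x_0)$ for large $k$. Set
\[
E=\exp\frac{v-l}{\delta r},\qquad\xi=\min\{1,(2-|x-x_0|/r)_+\},
\]
so that $e^{-\delta}\leq E\leq e^\delta$ on the support of $\xi$. Equation \eqref{f:appr} reads $\dv(w^k\nabla v)=-kw^k$. Testing it with $\xi^{k+2}E^k$ gives $\int(w\xi E)^kJ=0$, where
\[
J=\xi^2\,\nabla v\cdot(\nabla v-\nabla l)+\frac{k+2}k\,\delta r\,\xi\,\nabla\xi\cdot\nabla v-\delta r\,\xi^2 .
\]
With $X=\xi|\nabla v|$ we have $J\geq X(X-L+\delta)-\delta^2$. So $J\geq\delta^2$ where $X>L$, and $J\geq-2L^2$ where $X\leq L$. It follows that
\[
\int(w\xi E)^k\leq\Big(1+\frac{2L^2}{\delta^2}\Big)\int_{\{X\leq L\}}(w\xi E)^k\leq C\,(L+k^{-1/2})^ke^{\delta k},
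\]
with $C$ independent of $k$. This proves \eqref{f:Lk}. In particular $(w_k)$ is bounded in $L^2_\loc(B)$.

\smallskip
\textsl{Step 3. $(w_k)$ is bounded in $W^{1,2}_\loc(B)$.}
Write $b=\nabla v$ and $A=D^2v$, so that $Ab=w\nabla w$. The Cayley--Hamilton theorem gives $|Ab|^2-\Delta v\,\Dinf v=-|b|^2\det A$. By \eqref{f:appr}, we deduce that
\[
|\nabla w|^2+\Delta v\leq-\frac{|b|^2}{w^2}\det A=-\dv\big[\chi(|b|^2)(\Delta v\,b-Ab)\big],\qquad\chi(t):=\frac1{2t}\int_0^t\frac{\sigma\,d\sigma}{\sigma+1/k}.
\]
Both $\chi$ and $t\chi'$ take values in $[0,1/2]$. Multiply by $\zeta^2$, with $\zeta\in C_c^\infty(B)$, and integrate by parts:
\[
\int\zeta^2|\nabla w|^2\leq\int b\cdot\nabla\zeta^2-\int\chi\,Ab\cdot\nabla\zeta^2-\int b\cdot\nabla\big(\chi\,b\cdot\nabla\zeta^2\big).
\]
The right-hand side is at most $C_\zeta\int_{\operatorname{supp}\zeta}(1+w^2+|\zeta|\,w|\nabla w|)$. Young's inequality and Step 2 give the claim.

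\smallskip
Along a subsequence, $w_k\to\bar w\in W^{1,2}_\loc(B)$ in $L^2_\loc(B)$. Since $\nabla v_k\rightharpoonup\nabla u$ in $L^2_\loc(B)$, we have $|\nabla u|\leq\bar w$ a.e. By \eqref{f:Lk}, $\bar w\leq e^{2\delta}L$ a.e.\ in $B_r(x_0)$. Letting $\delta\to0$, we get $\bar w\leq|\nabla u|$ at the Lebesgue points of $\bar w$. Hence $|\nabla u|=\bar w$.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}(i)}
Let $U=\Omega\setminus M$, assume that $u\in C^{1,\alpha}_\loc(U)$ with $\alpha>1/3$, and put $s=|\nabla u|$. In $U\cap\{s>0\}$ we have $\Dinf u=-s^{3-h}$. By Proposition \ref{p:cons}, along every streamline $(s^h)'=-h$, and so $P$ is constant.

Let $x\in U$ satisfy $s(x)>0$ and $P(x)=\lambda<\mu$. A maximal streamline $\Gamma\colon[0,T)\to U$ issuing from $x$ has finite length and stays in the compact set $\{u(x)\leq u\leq\lambda\}\subset U$. Therefore it ends at a critical point of $u$ in $U$, and
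\begin{equation}\label{f:line}
P(\Gamma(r))=\lambda,\qquad s(\Gamma(r))^h=h(T-r)\qquad\text{for }0\leq r<T .
\end{equation}
Since $P\leq\mu$, this shows that $P\equiv\mu$ whenever $u$ has no critical points in $U$. In each of the following cases we conclude by Proposition \ref{p:stad}.

\smallskip
\textsl{Case $h=3$.} If $z\in U$ were critical, Proposition \ref{p:comp}(i) would give
\[
\tfrac14(3r)^{4/3}\leq u(z)-\min_{\partial B_r(z)}u\leq Cr^{1+\alpha}
\]
for all small $r$. This is impossible, so $P\equiv\mu$.

\smallskip
\textsl{Case $h=1$, $\Omega$ convex.} Since $\sqrt u$ is concave, all critical points lie in $M$, and again $P\equiv\mu$.

\smallskip
\textsl{Case $h=1$, $n=2$.} By Proposition \ref{p:sob}, the continuous function $P$ belongs to $W^{1,2}_\loc(U)$, and $|\nabla P|\leq s(1+|\nabla s|)$ a.e. Suppose that $P$ is not constant on some closed disc $D\subset U\cap\{s>0\}$. Then $P(D)$ contains an interval $[\lambda_1,\lambda_2]$ with $\lambda_1<\lambda_2<\mu$. The set $E=\{\min_Du\leq u\leq\lambda_2\}\cap\{s>0\}$ is relatively compact in $U$. The coarea formula holds for continuous Sobolev functions \cite{MSZ}, and it gives
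\[
\int_{\lambda_1}^{\lambda_2}\int_{E\cap\{P=\lambda\}}\frac{d\mathcal H^1}{s}\,d\lambda\leq\int_E(1+|\nabla s|)\,dx<\infty .
\]
However, for every $\lambda\in[\lambda_1,\lambda_2]$ the set $E\cap\{P=\lambda\}$ contains a simple curve satisfying \eqref{f:line}. So the inner integral is at least $\int_0^Tdr/(T-r)=\infty$, a contradiction.

Thus $\nabla P=0$ a.e.\ in $U\cap\{s>0\}$. The same holds a.e.\ in $U\cap\{s=0\}$, by the bound on $|\nabla P|$. Hence $P$ is locally constant in $U$. Since $u\leq P\leq\mu$, the function $P$ is continuous in $\Omega$, with value $\mu$ on $M$. For $\lambda<\mu$ the set $\{P=\lambda\}$ is then open and closed in $\Omega$, and so it is empty. \qed

\subsection{Proof of Theorem \ref{t:reg}(ii)}
Let $h=1$ and $u\in C^{1,1}_\loc(\Omega)$. We show that $\nabla P=0$ a.e., which gives $P\equiv\mu$ and completes the proof. For smooth $u$ the constancy of $P$ would follow from Sard's theorem, which fails for $C^{1,1}$ functions when $n\geq3$. We use instead an integral form of the Bernstein-type computation by which Evans \cite{Ev} bounded the curvature of the streamlines of smooth infinity harmonic functions; see also \cite{Yu} for the $C^2$ case. The integral form involves only second derivatives of $u$.

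\smallskip
\textsl{Step 1. Transport identities.}
Set
\[
b=\nabla u,\qquad s=|b|,\qquad A=D^2u,\qquad\tau=\tr A,\qquad q=\nabla P=Ab+b .
\]
For $g\in L^\infty_\loc$ let $\dot g$ be the distribution $\dv(gb)-\tau g$. If $g$ is locally Lipschitz, then $\dot g=b\cdot\nabla g$ and, by approximation, $\nabla\dot g=(\nabla g)\dot{}+A\nabla g$. If moreover $g$ has compact support, then
\begin{equation}\label{f:ibp}
\int(\dot g+\tau g)=0 .
\end{equation}
The equation holds at the points where $u$ is twice differentiable. Hence, a.e.,
\[
\dot P=b\cdot q=0,\qquad\dot s=-s,\qquad\dot b=q-b .
\]
Differentiating the first and the third identity, we get $\dot q=-Aq$ and $Dq=\dot A+A^2+A$ in the sense of distributions.

Let $g_\e$ be a standard mollification of $g\in L^\infty_\loc$. Since $b$ is locally Lipschitz, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states that $b\cdot\nabla g_\e-(\dot g)_\e\to0$ in $L^1_\loc$. Therefore
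\begin{equation}\label{f:comm}
b\cdot\nabla q_\e\to-Aq,\qquad Dq_\e-b\cdot\nabla A_\e\to A^2+A\qquad\text{in }L^1_\loc(\Omega),
\end{equation}
while $q_\e\to q$ and $A_\e\to A$ a.e.\ and locally boundedly.

\smallskip
\textsl{Step 2. The weight.}
Fix $t\in(0,\mu)$. On the compact set $\{u\geq t\}$ we have $|A|\leq C$ and $|q|\leq Cs$. Define
\[
f=\sqrt{s^2+2(u-t)_+}-s .
\]
This continuous function is positive in $\{u>t\}$ and vanishes elsewhere. In $\{u>t\}$ it equals $R-s$, where $R=\sqrt{2(P-t)}>s$ and $\nabla R=q/R$ is bounded. So $f$ is Lipschitz, and $\dot f=s$ a.e.\ in $\{u>t\}$.

On the set $\mathcal O=\{u>t\}\cap\{q\neq0\}$ we have $s>0$, and we put
\[
e=q/|q|,\qquad a=Ae\cdot e,\qquad\omega=s/f .
\]
There $\nabla s=(q-b)/s$. Moreover $e\perp b$ and $Ae\cdot b=e\cdot(q-b)=|q|$. Consequently, a.e.\ in $\mathcal O$,
\begin{equation}\label{f:two}
\frac{q\cdot\nabla f}f=-\frac{|q|^2}{Rs}\geq-\frac{|q|^2}{s^2},\qquad|Ae|^2\geq a^2+\frac{|q|^2}{s^2}.
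\end{equation}
Let $m\geq4$ and $\eta=f^m$. Both $\eta$ and $\dot\eta=mf^{m-1}s$ are Lipschitz with compact support. In $\mathcal O$ they satisfy $\dot\eta=m\omega\eta$ and $\ddot\eta+\dot\eta=m(m-1)\omega^2\eta$. We write $\langle g\rangle=\int_{\mathcal O}g\,\eta\,|q|^m$.

\smallskip
\textsl{Step 3. Two integral identities.}
Apply \eqref{f:ibp} to $(\dot\eta+\eta)|q_\e|^m$ and let $\e\to0$. By \eqref{f:comm},
\begin{equation}\label{f:I1}
\big\langle m(m-1)\omega^2+(1+m\omega)(\tau-ma)\big\rangle=0 .
\end{equation}
Next, let $\mathcal B(\xi)=|\xi|^mI+m|\xi|^{m-2}\xi\otimes\xi$ be the Jacobian matrix of $\xi\mapsto|\xi|^m\xi$. Then
\[
0=\int\dv(\eta|q_\e|^mq_\e)=\int|q_\e|^mq_\e\cdot\nabla\eta+\eta\,\mathcal B(q_\e):Dq_\e .
\]
By \eqref{f:comm}, we may replace $Dq_\e$ by $b\cdot\nabla A_\e+A^2+A$, up to an error which tends to zero. We remove the derivative from $A_\e$ by applying \eqref{f:ibp} to $\eta\,\mathcal B(q_\e):A_\e$. Letting $\e\to0$, we obtain
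\[
\int|q|^mq\cdot\nabla\eta+\eta\,\mathcal B(q):(A^2+A)-(\dot\eta+\tau\eta)\,\mathcal B(q):A+\eta\,\big(D\mathcal B(q)[Aq]\big):A=0 .
\]
The integrand vanishes a.e.\ outside $\mathcal O$. In $\mathcal O$ we have
\begin{gather*}
\mathcal B(q):A=|q|^m(\tau+ma),\qquad\mathcal B(q):A^2=|q|^m(|A|^2+m|Ae|^2),\\
\big(D\mathcal B(q)[Aq]\big):A=|q|^m\big(ma\tau+m(m-2)a^2+2m|Ae|^2\big).
\end{gather*}
Hence
\begin{equation}\label{f:I2}
\Big\langle m\frac{q\cdot\nabla f}f+3m|Ae|^2+m(m-2)a^2+|A|^2-\tau^2+(1-m\omega)(\tau+ma)\Big\rangle=0 .
\end{equation}

\smallskip
\textsl{Step 4. Conclusion.}
Adding \eqref{f:I1} and \eqref{f:I2}, and using \eqref{f:two}, we find
\[
\Big\langle2m\frac{|q|^2}{s^2}+m(m+1)a^2-2m^2a\omega+m(m-1)\omega^2\Big\rangle\leq\langle\tau^2-2\tau\rangle .
\]
The quadratic form in $(a,\omega)$ equals $m(m-1)\big(\omega-\frac m{m-1}a\big)^2-\frac m{m-1}a^2$, so it is at least $-2a^2$. Thus $m\langle|q|^2/s^2\rangle\leq C\langle1\rangle$, with $C$ independent of $m$. Let $Z=f|q|$. Since $fs$ is bounded, we get
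\[
\int Z^{m+2}\leq\frac Cm\int Z^m,\qquad\text{and so}\qquad\|Z\|^2_{L^{m+2}}\leq\frac Cm\,|\Omega|^{2/(m+2)}
\]
by H\"older's inequality. Letting $m\to\infty$ gives $Z=0$, that is, $q=0$ a.e.\ in $\{u>t\}$. As $t$ is arbitrary, the proof is complete. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{secsharp}

In both cases we construct a solution $u\in C^{1,1/3}_\loc(\R^n)$ whose only maximum point is the origin, and such that $\Omega=\{u>0\}$ is bounded, convex and not a ball. Then $M=\{0\}$, and $\Omega$ is not stadium-like by Proposition \ref{p:stad}(b). The examples are modeled on Aronsson's separable and quasi-radial infinity harmonic functions \cite{Ar84}.

\smallskip
\textsl{Case $h=3$.} Let
\[
u(x)=1-n^{-1/3}\sum_{i=1}^n\psi(|x_i|),
\]
so that $\Omega$ is a ball of the $\ell^{4/3}$ norm. Where $x_i\neq0$ we have $u_{x_i}^2u_{x_ix_i}=-1/n$. So the equation holds classically off the coordinate hyperplanes. At a point with only $k<n$ nonzero coordinates, no $C^2$ function touches $u$ from below. If $\varphi$ touches $u$ from above there, its gradient lies in the span of those $k$ coordinate directions, and $\Dinf\varphi\geq-k/n\geq-1$. Hence $u$ is a viscosity solution.

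\smallskip
\textsl{Case $h=1$.} For $\sigma\geq2$ set
\[
N=4\log\frac\sigma2+1-\frac4{\sigma^2},\qquad R=\Big(\sigma+\frac2\sigma\Big)^2+N,\qquad\theta(\sigma)=\int_2^\sigma\frac{\sqrt N}R\,d\sigma .
\]
Since $R\geq\sigma^2$ and $\sqrt N\leq1+2\log(\sigma/2)$, we have $\theta_*:=\theta(\infty)\leq3/2$. Define $g$ on $[0,\pi]$ by
\[
g(\theta(\sigma))=\frac{\sigma^2+2}{2R},\qquad g=\frac12\ \text{ on }[\theta_*,\pi].
\]
Let $E=2g^2+\frac12g'^2-g$. Using $dR/d\sigma=2(\sigma^2+2)/\sigma$, we compute on $(0,\theta_*)$
\begin{equation}\label{f:g}
g'=\frac{\sigma\sqrt N}R,\qquad E=-\frac1R,\qquad g'E'+4gE=0,\qquad g''=1-4g+\frac{2(\sigma^2+2)}{\sigma^2N}.
\end{equation}
So $g$ is of class $C^1$ and increases from $1/3$ to $1/2$, with $g'(0)=g'(\theta_*)=0$. Near $\theta=0$ we have $N\asymp\sigma-2\asymp\theta^{2/3}$, and so $g'\asymp\theta^{1/3}$. Moreover $|g''|\leq C\theta^{-2/3}$ on $(0,\theta_*)$.

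Let $\theta$ denote the angle between $x$ and $e_1$, and set
\[
v(x)=|x|^2g(\theta),\qquad u=\tfrac12-v .
\]
The above bounds show that $u\in C^{1,1/3}_\loc(\R^n)$. We check the equation in four regions.
\begin{itemize}
\item[--] For $0<\theta<\theta_*$ we have $\frac12|\nabla v|^2-v=|x|^2E$. Hence
\[
\Dinf v-|\nabla v|^2=\nabla v\cdot\nabla(|x|^2E)=|x|^2(4gE+g'E')=0 .
\]
\item[--] For $\theta\geq\theta_*$ the gradient of $u$ is radial, and $u=(1-|x|^2)/2$ along the ray. This gives both viscosity inequalities.
\item[--] For $\theta=0$ no $C^2$ function touches $u$ from below, because $g-1/3\asymp\theta^{4/3}$. The gradient is again radial, so a function touching from above satisfies $\DN\varphi\geq-2/3$.
\item[--] At the origin both inequalities follow by restricting the test function to the ray $\theta=\pi$.
\end{itemize}

Finally, \eqref{f:g} gives $2gg''-g'^2+4g^2\geq-2E>0$ on $(0,\theta_*)$. Thus $(\sqrt g)''+\sqrt g\geq0$ on the whole circle, for the even extension of $g$. The meridian sections of $\Omega=\{v<1/2\}$ are therefore convex and symmetric about the axis, so $\Omega$ is convex. It is not a ball, because $g$ is not constant. \qed

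\end{document}
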